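\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Vanishing cycles, involutions, and Lefschetz fibrations with faithful monodromy}
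\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the monodromy representation of a Lefschetz fibration over the sphere can be injective. In every genus $g\ge 2$, with the possible exception of $g=4$, we find positive Dehn twists whose product is the identity and which satisfy no other relation. Every finitely presented group is the fundamental group of such a fibration. In these fibrations no two vanishing cycles are isotopic, disjoint, or meet once, however the vanishing paths are chosen.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to S^2$ be a Lefschetz fibration whose fiber $\Sigma$ is a closed surface of genus $g$. We assume that there are $n\ge1$ singular fibers, that each has one node, and that the vanishing cycles $c_1,\dots,c_n$ are essential. The regular values form a punctured sphere with fundamental group $\Pi=\pair{x_1,\dots,x_n\mid x_1\cdots x_n}$. The topology of $f$ is recorded by the \emph{monodromy representation}
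\[
\mu:\Pi\to\Mod(\Sigma),\qquad \mu(x_i)=T_{c_i},
\]
where $T_c$ is the right-handed Dehn twist about $c$. We call $f$ \emph{faithful} if $\mu$ is injective. Equivalently, the twists generate a free group of rank $n-1$.

This paper is about whether faithful fibrations exist. The corresponding question for the versal deformation of a plane curve singularity goes back to Sullivan; the answer is positive in types $A$ and $D$ \cite{PV} and negative in type $E$ \cite{Waj}. Over bases of higher genus there are many surface bundles with injective monodromy \cite{BM}. Over the sphere, the usual constructions all produce a kernel. A sufficiently ample pencil has vanishing cycles that meet once, and so satisfies a braid relation. In a fiber sum, a proper subproduct of the twists is trivial. A Teichm\"uller curve has injective monodromy, but splitting a multitwist into single twists creates commuting elements. To our knowledge, no Lefschetz fibration over the sphere was previously known to be faithful.

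\begin{maintheorem}\label{thm:main}
For every $g\ge2$ with $g\ne4$ there is a faithful Lefschetz fibration of genus $g$ over $S^2$. For $g=2$ it can be taken holomorphic, and for $g\ge3$ it can be taken to have irreducible fibers. There is none of genus $1$.
\end{maintheorem}

The examples have $7$ singular fibers for $g=2$, have $4g$ for odd $g$, and have $2g+4$ for even $g\ge6$. We have not decided the case $g=4$; see Remark \ref{rem:four}. Our second result is that faithfulness places no restriction on the fundamental group or any upper bound on the number of singular fibers.

\begin{maintheorem}\label{thm:groups}
Let $\Gamma$ be a finitely presented group. For every sufficiently large even $g$ there are faithful Lefschetz fibrations $X\to S^2$ of genus $g$, with a section and with arbitrarily many singular fibers, such that $\pi_1(X)\cong\Gamma$. If $\Gamma$ is trivial, this holds for every even $g\ge6$.
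\end{maintheorem}

\para{Collisions of critical values} Two critical values can be merged along an arc when the corresponding vanishing cycles are disjoint or meet once. When the cycles are isotopic the arc is a \emph{matching path}, and it determines a Lagrangian sphere \cite{AMP}. None of this occurs in a faithful fibration.

\begin{maincor}\label{cor:collide}
Let $f$ be faithful. Then the vanishing cycles of any two paths to distinct critical values meet at least twice. In particular $f$ has no matching paths. Moreover, a braid fixes $(T_{c_1},\dots,T_{c_n})$ under the Hurwitz action only if it acts trivially on $\Pi$.
\end{maincor}

\begin{proof}
Meridians of distinct critical values generate a free group of rank two, while twists about curves meeting at most once either commute or braid. If a braid $\beta$ fixes the tuple, then $\mu(\beta x_i)=\mu(x_i)$, and so $\beta x_i=x_i$ for all $i$.
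\end{proof}

\para{Outline of the argument} We cut the base into pieces. Over each piece the monodromy is a lift of a point-pushing group, and it commutes with an involution of $\Sigma$. We then reglue the pieces by mapping classes that commute with the monodromy along the cuts. As in the combination theorems of Leininger--Reid \cite{LR} and Clay--Leininger--Mangahas \cite{CLM}, the goal is to show that a complicated regluing yields an amalgamated product. This requires control over the subsurface projections of entire orbits of curves, and the involutions supply it: each orbit consists of symmetric multicurves, and multicurves that are symmetric for two very different involutions have distant projections.

In even genus we start from the relation of Matsumoto, Cadavid and Korkmaz \cite{Mat,Cad,Kor1}. Partial conjugates of this relation were used by Lee--Serv\'an \cite{LS} to find infinitely many pencils on ruled surfaces. The relation is the square of a word that represents an involution. We cut it into three blocks instead of two, which keeps that involution out of the monodromy group (Section \ref{sec:even}). Theorem \ref{thm:groups} follows in Section \ref{sec:groups}. There we adapt two devices from \cite{ABKP,Kor2}: trading negative twists for positive words, and killing a loop by conjugating with the twist about it.

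In odd genus the fiber is a torus with two moving subsurfaces attached (Section \ref{sec:odd}). In genus three this is close to Smith's pencils on torus bundles \cite{Smi}; see also \cite{Bay,HH}. In genus two we show that a fibration of Xiao \cite{Xiao} is faithful, using Mess's description of the Torelli group (Section \ref{sec:low}). Sections \ref{sec:background} and \ref{sec:proj} contain the background and the general criterion.

\section{Factorizations and symmetric curves}\label{sec:background}

Curves are essential simple closed curves up to isotopy. Two multicurves \emph{cross} if their geometric intersection number is positive. Loops are multiplied in the order that makes monodromy and point-pushing into homomorphisms. For a word $w$ in Dehn twists, $w^\psi$ denotes the word obtained by conjugating each letter by $\psi$.

\subsection{Factorizations}
A \emph{factorization} is a word $\bT=T_{c_1}\cdots T_{c_n}$ equal to $1$ in $\Mod(\Sigma)$. Each one is the monodromy of a Lefschetz fibration $X\to S^2$ \cite[Chapter 8]{GS}. Let $K(\bT)\le\pi_1(\Sigma)$ be the normal closure of the $c_i$. We call $\bT$ \emph{pointed} if it lifts to a product of Dehn twists equal to $1$ in $\Mod(\Sigma,*)$. In that case the fibration has a section and $\pi_1(X)=\pi_1(\Sigma)/K(\bT)$.

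If a normal subgroup $K$ contains $c$, then $T_c$ preserves $K$ and acts trivially on $\pi_1(\Sigma)/K$. We use this repeatedly.

\begin{lemma}\label{lem:drop}
If $\bT$ is pointed and $c_i$ is nonseparating, then $K(\bT)$ is normally generated by the $c_k$ with $k\ne i$.
\end{lemma}

\begin{proof}
Let $K'$ be the normal closure of these curves. The pointed relation shows that $T_{c_i}$ acts trivially on $\pi_1(\Sigma,*)/K'$. This twist multiplies a loop crossing $c_i$ once by a conjugate of $c_i^{\pm1}$. Hence $c_i\in K'$.
\end{proof}

\subsection{Quotients and point-pushing}
We need two standard facts.

\para{Quotients} Let a finite group act on a hyperbolic surface by orientation-preserving isometries, with point stabilizers of order at most two. In the quotient, consider embedded arcs joining distinct cone points, and simple loops that do not bound a disk with at most two cone points. Each is isotopic, relative to the cone points, to a unique geodesic. Geodesics are in minimal position and lift to geodesics. Therefore:
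\begin{itemize}
\item[(Q)] Distinct such arcs or curves have distinct preimages, and crossing ones have crossing preimages.
\end{itemize}

\para{Point-pushing} Let $R$ be a surface of negative Euler characteristic and let $e\in R$. The group $\pi_1(R,e)$ acts on curves and arcs by pushing $e$. The following can be found in \cite{KLS}; see also \cite[Section 4.2]{FM}.
\begin{itemize}
\item[(P1)] If $\alpha\subset R\setminus e$ is a curve that is nontrivial in $R$, its stabilizer is the fundamental group of the component of $R\setminus\alpha$ containing $e$. The stabilizer of an arc from $e$ to a puncture is generated by the corresponding meridian.
\item[(P2)] If $\alpha$ is also nonperipheral in $R$, then the curves in $R\setminus e$ that are isotopic to $\alpha$ in $R$, joined by an edge when disjoint, form a tree.
\end{itemize}

\section{Subsurface projections}\label{sec:proj}

\subsection{Chains of domains}
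A \emph{domain} is a connected essential proper subsurface $Z\subset\Sigma$ other than a pair of pants. For an annulus, $\partial Z$ denotes the core. A multicurve $\beta$ \emph{cuts} $Z$ if its projection $\pi_Z(\beta)$ to the curve graph of $Z$ is nonempty \cite{MM2}. For $\beta,\beta'$ cutting $Z$, let $d_Z(\beta,\beta')$ be the diameter of $\pi_Z(\beta)\cup\pi_Z(\beta')$. Two domains \emph{overlap} if the boundary of each cuts the other. This is the case whenever their boundaries cross.

Fix a constant $B$ with two properties. First, the projection of any multicurve has diameter at most $B$ \cite{MM2}. Second, if $Y,Z$ overlap and $\beta$ cuts both, then Behrstock's inequality \cite{Beh} holds:
\[
\min\{d_Y(\beta,\partial Z),\,d_Z(\beta,\partial Y)\}\le B.
\]
The following consequence is well known; compare \cite{CLM}.

\begin{lemma}\label{lem:chain}
Let $Z_0,\dots,Z_m$ be domains, $m\ge1$. Suppose that consecutive domains overlap and that $d_{Z_k}(\partial Z_{k-1},\partial Z_{k+1})>2B$ for $0<k<m$. Then $\partial Z_0$ cuts $Z_m$.
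\end{lemma}

\begin{proof}
We show by induction that $\partial Z_0$ cuts $Z_k$ and $d_{Z_k}(\partial Z_0,\partial Z_{k-1})\le B$. This is clear for $k=1$. Given it for $k$, the triangle inequality yields $d_{Z_k}(\partial Z_0,\partial Z_{k+1})>B$. So $\partial Z_0$ crosses $\partial Z_{k+1}$, and hence cuts $Z_{k+1}$. Behrstock's inequality then gives $d_{Z_{k+1}}(\partial Z_0,\partial Z_k)\le B$.
\end{proof}

\subsection{Separating two involutions}

\begin{definition}[Far apart]
Involutions $\iota,\iota'\in\Mod(\Sigma)$ preserving a non-annular domain $Z$ are \emph{far apart on $Z$} if $d_Z(\beta,\beta')>2B$ for every $\iota$-invariant multicurve $\beta$ and every $\iota'$-invariant multicurve $\beta'$ that cut $Z$.
\end{definition}

\begin{lemma}\label{lem:far}
Let $\iota,\iota'$ preserve $Z$. Let $\varphi$ be supported in $Z$ and pseudo-Anosov there, and suppose that neither of its invariant laminations is fixed by $\iota$ or by $\iota'$. Then $\iota$ and $\varphi^N\iota'\varphi^{-N}$ are far apart on $Z$ for all large $N$.
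\end{lemma}

\begin{proof}
The curve graph of $Z$ is hyperbolic and $\varphi$ acts loxodromically \cite{MM1}. Its endpoints are its two laminations \cite{Kla}, so $\iota$ and $\iota'$ move both endpoints. Fix a vertex $o$. The Gromov products $(\varphi^ko\cdot\iota\varphi^ko)_o$ are then bounded for $k\in\Z$.

Put $S(\iota)=\{v: d(v,\iota v)\le B\}$. This set contains the projection of every $\iota$-invariant multicurve. For $v\in S(\iota)$, the products $(v\cdot\varphi^ko)_o$ and $(v\cdot\iota\varphi^ko)_o$ differ by at most $B+d(o,\iota o)$. By hyperbolicity, the smaller of them is at most $(\varphi^ko\cdot\iota\varphi^ko)_o$ plus a constant. So $(v\cdot\varphi^ko)_o$ is bounded independently of $v$ and $k$. The same holds for $\iota'$.

Now let $v\in S(\iota)$ and $v'\in\varphi^NS(\iota')$. The broken geodesic $v,o,\varphi^No,v'$ has bounded Gromov products at both corners. For large $N$ it follows that $d(v,v')\ge d(o,\varphi^No)-C$, with $C$ independent of $v,v',N$. This lower bound tends to infinity with $N$.
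\end{proof}

\begin{lemma}\label{lem:pA}
Let $Z$ have genus at least two and nonempty boundary, and let $\iota,\iota'$ be nontrivial orientation-preserving involutions of $Z$. Let $\mathcal O$ be a $\Mod(Z)$-orbit of nonperipheral curves. Then the group generated by the twists about curves in $\mathcal O$ contains a pseudo-Anosov element neither of whose laminations is fixed by $\iota$ or $\iota'$.
\end{lemma}

\begin{proof}
On such a surface both involutions act nontrivially on curves \cite[Section 3.4]{FM}, and hence on the sphere of projective measured laminations. Their fixed sets are closed and nowhere dense \cite{New}. Let $U$ be the complement of these sets. Choose $a,b\in\mathcal O$ filling $Z$, so that $\varphi_0=T_aT_b^{-1}$ is pseudo-Anosov. Attracting laminations are dense, so there is a pseudo-Anosov $\chi$, independent of $\varphi_0$, with attracting lamination in $U$. For large $k$, both laminations of $\chi^k\varphi_0\chi^{-k}$ lie in $U$.
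\end{proof}

\subsection{Symmetric structures}
Let $\bT$ be a factorization with nonseparating vanishing cycles. Choose disjoint, pairwise non-isotopic, nontrivial simple loops in the punctured base, including one around each puncture. Their lifts to the universal cover have a dual tree $\cT$, on which $\Pi$ acts. The leaves of $\cT$ correspond to the conjugates of the $x_i$, so each leaf has a vanishing cycle.

\begin{definition}[Symmetric structure]\label{def:sym}
A \emph{symmetric structure} on $\bT$ consists of such a tree, a non-annular domain $Z_\epsilon$ for each edge $\epsilon$, and an involution $\iota_v\in\Mod(\Sigma)$ for each non-leaf vertex $v$. These are required to be $\mu$-equivariant and to satisfy the following.
\begin{itemize}
\item[(S1)] The involution $\iota_v$ preserves $Z_\epsilon$ for every edge $\epsilon$ at $v$. If $\epsilon$ ends at a leaf with vanishing cycle $c$, then $Z_\epsilon=\Sigma\setminus c$.
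\item[(S2)] Distinct edges with a common vertex have overlapping domains.
\item[(S3)] If $\epsilon$ joins non-leaf vertices $v,w$, then $\iota_v$ and $\iota_w$ are far apart on $Z_\epsilon$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:criterion}
A factorization with a symmetric structure is faithful.
\end{proposition}

\begin{proof}
The domains along any geodesic in $\cT$ satisfy the hypotheses of Lemma \ref{lem:chain}. So distinct edges have distinct domains. The kernel of $\mu$ preserves every domain, and therefore fixes every edge. It is thus contained in $\pair{x_1}\cap\pair{x_2}=1$.
\end{proof}

\section{Even genus}\label{sec:even}

Throughout this section $g=2G$ with $G\ge3$, and $m=2G+2$.

\subsection{The basic relation}
Choose points $e,a_1,\dots,a_m\in S^2$ and arcs $\alpha_k$ from $e$ to $a_k$ that meet only at $e$. Let $V=\{1,j,\iota,\iota j\}\cong(\Z/2)^2$. Let $\Sigma\to S^2$ be the $V$-cover with local monodromy $j$ at $e$, with $\iota$ at $a_1,a_4,a_7$, and with $\iota j$ at the other $a_k$. By Riemann--Hurwitz, $\Sigma$ has genus $2G$. The quotient $C=\Sigma/j$ has genus $G$, and $\iota$ induces its hyperelliptic involution.

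The preimage of a neighborhood of $\alpha_k$ is an annulus; let $b_k$ be its core. The complement of $b_k$ is connected, as is the complement of $b_1\cup b_2$, because in each case the remaining local monodromies generate $V$. The image of $b_k$ in $C$ is an arc.

Let $F=\pi_1(S^2\setminus\{a_k\},e)$, acting by pushing $e$. It is generated by the right-handed twists $s_k$ about the boundaries of neighborhoods of the $\alpha_k$. We number the arcs cyclically so that the single relation is $s_1\cdots s_m=1$. The twist $s_k$ lifts to a half twist along each boundary component of the annulus above $\alpha_k$, that is, to $T_{b_k}$. These lifts commute with $V$, and
\[
\kappa=T_{b_1}\cdots T_{b_m}
\]
is a deck transformation. Each $T_{b_k}$ induces a map of $C$ supported in a disk. So $\kappa$ is trivial in $\Mod(C)$, which gives $\kappa\in\{1,j\}$. The relation $\kappa^2=1$ is a version of the Matsumoto--Cadavid--Korkmaz relation.

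\begin{construction}\label{con:even}
Partition the indices as $P_1=\{1,2,3\}$, $P_2=\{4,5,6\}$, $P_3=\{7,\dots,m\}$, and let $w_p$ be the ordered product of the $T_{b_k}$ with $k\in P_p$. Write $\kappa^2=1$ as
\[
U_3U_2U_1=1,\qquad U_3=w_1w_2,\quad U_2=w_3w_1,\quad U_1=w_2w_3.
\]
As a mapping class, $U_p=\kappa w_p^{-1}$.

Let $D_p$ be a disk neighborhood of the arcs $\alpha_k$ with $k\in P_p$, and let $Z_p\subset\Sigma$ be the preimage of its complement. This complement contains at least five branch points, with both monodromies $\iota$ and $\iota j$ occurring. So $Z_p$ is connected, and $Z_p\to Z_p/j$ is an unbranched double cover of a surface of genus at least two.

By Lemma \ref{lem:pA}, there is a pseudo-Anosov map of $Z_p/j$ whose laminations are not fixed by $\iota$. A power of it lifts to a map supported in $Z_p$. By Lemma \ref{lem:far}, a further power $\psi_p$ has the property that $\iota$ and $\psi_p\iota\psi_p^{-1}$ are far apart on $Z_p$. Since $\psi_p$ commutes with $j$ and with $w_p$, it commutes with $U_p$. Hence
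\[
\bT_0=U_3^{\psi_3}\,U_2^{\psi_2}\,U_1^{\psi_1}
\]
is a factorization. It has $2m=2g+4$ vanishing cycles, all nonseparating, and each maps to an arc in $C$.
\end{construction}

\subsection{Properties of the construction}

\begin{proposition}\label{prop:even}
The factorization $\bT_0$ has a symmetric structure.
\end{proposition}

\begin{proof}
Cut the base along a loop around each puncture and a loop $r_p$ around each of the three blocks. The non-leaf vertex groups are, up to conjugacy, the pair-of-pants group $\Pi_0=\pair{r_1,r_2,r_3}$ and the free groups $\Pi_p$ on the letters of $U_p$. Assign $\iota$ to $\Pi_0$, assign $\psi_p\iota\psi_p^{-1}$ to $\Pi_p$, and assign $Z_p$ to the edge of $r_p$. Each involution commutes with the image of its vertex group, and $\mu(r_p)$ preserves $Z_p$. So the assignment extends equivariantly. Conditions (S1) and (S3) hold by construction.

For (S2), let $I_p,F_p\le F$ be generated by the $s_k$ with $k\in P_p$ and with $k\notin P_p$, respectively. Let $y_p$ be the ordered product of the generators of $I_p$. Van Kampen's theorem gives $F=I_p*_{\pair{y_p}}F_p$, so $I_p\cap F_p=\pair{y_p}$. By (P1), the stabilizer of $\partial D_p$ in $F$ is $I_p$.

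The group $\Pi_0$ embeds in $F$ by $r_p\mapsto y_p^{-1}$, and its image lies in every $F_p$. The edges at its vertex therefore correspond to pairwise non-isotopic disks $\eta D_p$, with $\eta\in\Pi_0/\pair{r_p}$. We claim that the boundaries of any two cross. Both disks contain $e$, so if their boundaries were disjoint, the disks would be nested or would cover the sphere. They cannot cover it, because they both miss the points indexed by one of the three parts. If they were nested, they would contain the same marked points and so be isotopic. This proves the claim, and by (Q) the domains overlap.

At the vertex of $\Pi_p$, apply $\psi_p^{-1}$ and identify $\Pi_p$ with $F_p$. The edges correspond to the disks $\eta D_p$ with $\eta\in F_p/\pair{y_p}$, and to the arcs $\eta\alpha_k$ with $k\notin P_p$ and $\eta\in F_p/\pair{s_k}$. Two disks are handled as before. Each arc runs from the inside of each disk to the outside, so it crosses the boundary. Finally, the arcs are pairwise distinct by (P1). By (Q) they lift to distinct nonseparating curves, and the complements of such curves overlap.
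\end{proof}

\begin{lemma}\label{lem:pointed}
The factorization $\bT_0$ is pointed.
\end{lemma}

\begin{proof}
Choose a point $a_*$ very close to $e$, between $\alpha_m$ and $\alpha_1$. Let $D_*\subset D_1\cap D_2\cap D_3$ be a small disk containing $e$ and $a_*$, and mark the four preimages of $a_*$. The twist about $\partial D_*$ lifts to a map $\sigma$ that is a half twist in each of two twice-marked disks. In the marked mapping class group we have $w_1w_2w_3\sigma=\kappa$, and so
\[
(w_1w_2)(w_3\sigma w_1)(w_2w_3\sigma)=1.
\]
The three brackets equal $\kappa\sigma^{-1}w_3^{-1}$, $\kappa w_2^{-1}$ and $\kappa w_1^{-1}$. They commute with $\psi_3,\psi_2,\psi_1$ respectively, and $\sigma$ commutes with every $\psi_p$. Conjugating the brackets gives a relation $w\sigma w'\sigma=1$, where the word $ww'$ lifts $\bT_0$. Rewrite it as $w\,(w')^\sigma\sigma^2=1$, and forget three of the marked points. Then $\sigma^2$ becomes trivial, and what remains is a pointed lift of $\bT_0$.
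\end{proof}

\begin{remark}\label{rem:four}
For $G=2$, any partition of the six indices into three parts leaves some $Z_p/j$ of genus at most one. The hyperelliptic involution then acts trivially on its curve graph, and the construction fails.
\end{remark}

\section{Fundamental groups}\label{sec:groups}

We keep $g\ge6$ even. Call a factorization \emph{good} if it is pointed and has a symmetric structure. Thus $\bT_0$ is good.

\subsection{Grafting}
For a factorization $\bT$, let $M(\bT)$ be the group generated by the twists about all curves lying in $K(\bT)$. It preserves every normal subgroup containing $K(\bT)$. Let $\cV(\bT)$ be the union of the $M(\bT)$-orbits of the vanishing cycles. Every curve of $\cV(\bT)$ lies in $K(\bT)$.

\begin{lemma}\label{lem:graft}
Let $\bT$ be good, of length $n$, and let $\cK\supset K(\bT)$ be a normal subgroup of $\pi_1(\Sigma)$. Suppose that $\psi\in\Mod(\Sigma)$ preserves $\cK$ and fixes some curve in $\cV(\bT)$. Then there is a good factorization $\bT'$ of length $n(n-1)$ with
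\[
K(\bT')\subset\cK,\qquad \cV(\bT')\supset\cV(\bT)\cup\psi\cV(\bT).
\]
\end{lemma}

\begin{proof}
Write $K,M,\cV$ for the objects attached to $\bT$, and $K',M',\cV'$ for those of $\bT'$. The curve fixed by $\psi$ has the form $\lambda(c_r)$ with $\lambda\in M$. Put $\chi_r=\lambda^{-1}\psi\lambda$, and $\chi_i=1$ for $i\ne r$. Then $\chi_i$ fixes $c_i$ and preserves $\cK$.

Let $\iota_i$ be the involution at the vertex adjacent to the leaf of $x_i$. The boundaries of one-holed tori containing $c_i$ form an orbit of curves in $\Sigma\setminus c_i$, and all of them lie in the normal closure of $c_i$. By Lemmas \ref{lem:pA} and \ref{lem:far}, the group generated by their twists contains an element $\varphi_i$ such that $\iota_i$ and its conjugate by $\varphi_i\chi_i$ are far apart on $\Sigma\setminus c_i$.

The word $W_i=T_{c_{i+1}}\cdots T_{c_n}T_{c_1}\cdots T_{c_{i-1}}$ represents $T_{c_i}^{-1}$, which commutes with $\varphi_i\chi_i$. Substituting into $T_{c_n}^{-1}\cdots T_{c_1}^{-1}=1$ gives the factorization
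\[
\bT'=W_n^{\varphi_n\chi_n}\cdots W_1^{\varphi_1\chi_1}.
\]
The same substitution works in $\Mod(\Sigma,*)$, using a lift of $\varphi_i\chi_i$ that fixes the chosen lift of $c_i$. So $\bT'$ is pointed.

The base of $\bT'$ consists of an oppositely oriented copy of the base of $\bT$, with a further copy glued on along the loop around each puncture. Give each copy the symmetric structure of $\bT$, conjugated by $\varphi_i\chi_i$ on the $i$th attached copy. On the $i$th gluing loop both sides carry the domain $\Sigma\setminus c_i$, so the structures fit together. The star of each non-leaf vertex is a copy of a star in the old tree, so (S1) and (S2) hold. Condition (S3) is inherited on the old edges, and holds on the gluing edges by the choice of $\varphi_i$. Hence $\bT'$ is good.

By Lemma \ref{lem:drop}, the curves of the $i$th block normally generate $\varphi_i\chi_iK$. This equals $\chi_iK$, because $\chi_iK$ contains $c_i$. Thus $K'=K\cdot\chi_rK\subset\cK$. It follows that $M'$ contains $M$, $\chi_rM\chi_r^{-1}$ and every $\varphi_i$. So $\cV'$ contains $\chi_i(c_k)$ whenever $k\ne i$. Since $n\ge3$ and $\chi_r(c_r)=c_r$, it contains every $c_k$ and every $\chi_r(c_k)$. Therefore it contains $\cV$ and $\chi_r\cV$, and hence also $\lambda\chi_r\cV=\psi\cV$.
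\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}
By \cite{ABKP}, $\Gamma$ is the quotient of the fundamental group of a closed surface of some genus $h$ by finitely many simple loops. For trivial $\Gamma$ take $h=0$. Let $G\ge\max\{3,h+2\}$. The first two vanishing cycles of $\bT_0$ are $c_1=\psi_3(b_1)$ and $c_2=\psi_3(b_2)$, and their union has connected complement.

\para{The target subgroup} The image of $c_1\cup c_2$ in $C$ is a nonseparating simple loop through the two branch points. Its complement has genus $G-1$. A double cover of a surface of genus $G-1$ is trivial over some subsurface of genus $G-2$ with one boundary component. So this complement contains a subsurface $C'$ of genus $h$, with one boundary component, whose preimage in $\Sigma$ consists of two copies $C'_1,C'_2$. Put $\Sigma_0=\Sigma\setminus(C'_1\cup C'_2)$. It has genus at least four, and $\Sigma_0\setminus(c_1\cup c_2)$ is connected.

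Let $\cK$ be the kernel of the surjection
\[
\pi_1(\Sigma)\to\pi_1(C)\to\pi_1(C'/\partial C')\to\Gamma.
\]
It contains $K(\bT_0)$, since the vanishing cycles map to arcs. It also contains $\pi_1(\Sigma_0)$, and the quotient of $\pi_1(\Sigma)$ by this subgroup is the free product of two copies of $\pi_1(C'/\partial C')$. Hence $\cK$ is normally generated by finitely many curves of the following three kinds:
\begin{enumerate}
\item nonseparating curves in $\Sigma_0$;
\item the simple relators of $\Gamma$, placed in $C'_1$ and extended by a band through $\Sigma_0$;
\item curves that identify a generator in $C'_1$ with its copy in $C'_2$, formed from two copies of an arc in $C'$ joined by two arcs in $\Sigma_0$.
\end{enumerate}
In (2) and (3) we choose the arcs in $\Sigma_0$ so that their complement in $\Sigma_0$ is connected.

\para{Reaching the target} Starting from $\bT_0$, we apply Lemma \ref{lem:graft} finitely many times. The set $\cV$ only grows, and $K$ stays inside $\cK$. Every mapping class supported in $\Sigma_0$ preserves $\cK$, because it is a product of twists about curves in $\cK$.

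Choose $d\subset\Sigma_0$ disjoint from $c_1$ and meeting $c_2$ once. The lemma with $\psi=T_d$ puts $T_d(c_2)$ in $\cV$, and this curve meets $c_2$ once. Next suppose that $a,b\in\cV$ lie in $\Sigma_0$ and meet once. Any curve in $\Sigma_0$ meeting $a$ once is $\psi(b)$ for some $\psi$ supported in $\Sigma_0$ and fixing $a$, so it can be added to $\cV$. Any two nonseparating curves in $\Sigma_0$ are joined by a chain in which consecutive curves meet once \cite[Lemma 4.5]{FM}. So any finite set of nonseparating curves in $\Sigma_0$ can be added to $\cV$. This takes care of the first kind.

Let $d$ be of the second or third kind. There are nonseparating curves $a,b\subset\Sigma_0$ such that $a$ is disjoint from $d$ and $b$ meets $d$ once. Add them to $\cV$, and apply the lemma with $\psi=T_d$. Then $b$ and $T_d(b)$ lie in $K$, and hence so does $d$.

We arrive at a good factorization with $K=\cK$. Further applications of the lemma with $\psi=1$ make it arbitrarily long without changing $K$. The resulting fibrations have sections and fundamental group $\Gamma$, and they are faithful by Proposition \ref{prop:criterion}.\qed

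\section{Odd genus}\label{sec:odd}

Now let $g=2G+1$ with $G\ge1$. Here many pieces of the base will share an involution, so Proposition \ref{prop:criterion} does not apply directly. We handle these pieces using the tree in (P2).

\subsection{Tails}
Let $C$ be the affine curve $z^2=p(u)$, where $p$ has degree $2G+1$ and simple roots, all in $|u|<1$. Let $C^1$ be the part over $|u|\le1$; it has genus $G$ and one boundary component. Over $|u|\ge1$ there is a coordinate $x$ with $x^2=u$. The hyperelliptic involution $\iota_C$ acts by $x\mapsto-x$.

To \emph{attach a tail} at a point $w_0$ of the $w$-plane, remove a small round disk and glue in $C^1$ by $w=w_0+i\varepsilon x$. This operation commutes with translations. Let $Y$ be a disk centered at $0$ with tails at $\pm w_0$, and let $\gamma=\gamma_1\cup\gamma_2$ be the boundary of the tails. The map $w\mapsto-w$ extends to an involution $j$ of $Y$, which interchanges the tails by $\iota_C$. Let $\rho\in\Mod(Y)$ be the monodromy obtained when $w_0^2$ travels once around $0$. It interchanges the tails by the identity of $C^1$.

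\begin{lemma}\label{lem:block}
The class $\rho$ is a product $W$ of $2G+1$ right-handed twists about nonseparating $j$-invariant curves. In the free group on the letters of $W$, the stabilizer of $\gamma$ is generated by $W$.
\end{lemma}

\begin{proof}
Consider the curves $y^2+u=t$ in $C\times\C$, for $|t|\le t_0$ with $t_0$ large. Over $|u|\ge1$ the equation is $x^2+y^2=t$. Put $w=y+ix$, so that $w(y-ix)=t$. Truncate the end where $w\to\infty$, and fill in the other end with a point. This gives a Lefschetz fibration over a disk, with fiberwise involution $j(u,z,y)=(u,-z,-y)$. It has one node for each root $a$ of $p$. The singular fibers are irreducible, because $a-u$ is not a square on $C$.

For $|t|=t_0$, the part of the fiber over $|u|\le1$ consists of two copies of $C^1$. The rest embeds in the $w$-plane, with the two copies attached along $w=\pm\sqrt t+ix+O(t_0^{-1/2})$. So the fiber is $Y$ and the monodromy around the boundary is $\rho$. This proves the first assertion.

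Before the end is filled in, the fiber is a $(\Z/2)^2$-cover of a disk in the $u$-plane, branched at $t$ and at the roots of $p$. The monodromy lifts the pushing of the point $t$, and $\gamma$ is the preimage of the unit circle. By (P1), the stabilizer of that circle is generated by the boundary loop, which is $W$. By (Q), distinct translates of the circle have distinct preimages in the quotient of the unfilled fiber by $j$. This quotient is $Y/j$ with its cone point removed. By (Q) again, the preimages in $Y$ are distinct.
\end{proof}

\subsection{The construction}
Let $E$ be a flat torus with two-torsion points $o_1,\dots,o_4$. For $s\in E$ not among them, attach tails $C_1,C_2$ at $\pm s$. The result is a closed surface $\Sigma$ of genus $2G+1$, and $-1$ extends to an involution $j$ with fixed points $o_1,\dots,o_4$. As $\pm s$ varies, we get a surface bundle over a four-punctured sphere, with monodromy
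\[
\mu_0:\Pi_0=\pair{r_1,\dots,r_4\mid r_1r_2r_3r_4}\to\Mod(\Sigma).
\]
Its elements are represented by $j$-equivariant maps that fix each $o_i$ and permute the tails by the identity of $C^1$. The class $\rho_i=\mu_0(r_i)$ is a copy of $\rho$. It is supported in a copy $Y_i$ of $Y$ that contains $o_i$ and both tails. Put $\delta_i=\partial Y_i$, and let $W_i$ be the word for $\rho_i$ given by Lemma \ref{lem:block}.

In the quotient by $j$, with the tail collapsed to a point, $\Pi_0$ acts by point-pushing, and $\delta_i$ bounds a neighborhood of an arc from that point to $o_i$. So (Q) and (P1) give
\begin{equation}\label{eq:stab}
\mu_0(\eta)\delta_i=\delta_i\quad\Longrightarrow\quad\eta\in\pair{r_i}.
\end{equation}

\begin{construction}\label{con:odd}
Let $A$ be a pseudo-Anosov map of $C^1$ commuting with $\iota_C$, for instance the lift of a pseudo-Anosov braid. Fix a large $N$. For $k=(k',k'')\in\Z^2$, let $\theta_1(k)$ and $\theta_2(k)$ be the map $A^{Nk'}T_{\partial C^1}^{Nk''}$ on the tails $C_1$ and $C_2$ respectively. Put $\tau(k)=\theta_1(k)\theta_2(k)^{-1}$. Conjugation by $j$ or by any $\rho_i$ interchanges $\theta_1(k)$ and $\theta_2(k)$, and so inverts $\tau(k)$. Take
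\[
k_1=(0,0),\quad k_2=(1,0),\quad k_3=(1,1),\quad k_4=(0,1),\qquad t_i=\theta_1(k_i).
\]
Then $t_i\rho_it_i^{-1}=\tau(k_i)\rho_i$, and the product of these four classes is $\tau(k_1-k_2+k_3-k_4)=1$. Hence
\[
\bT_1=W_1^{t_1}W_2^{t_2}W_3^{t_3}W_4^{t_4}
\]
is a factorization, with $4g$ nonseparating vanishing cycles.
\end{construction}

By \cite{MM1} and \cite[Section 2.4]{MM2}, we may take $N$ so large that the following holds for all $k\ne0$ and all multicurves $\beta$ crossing $\gamma_1$:
\begin{equation}\label{eq:move}
d_{Z}(\beta,\tau(k)\beta)>8B,\quad\text{where $Z=C_1$ if $k'\ne0$, and $Z$ is the annulus about $\gamma_1$ if $k'=0$.}
\end{equation}

\subsection{Faithfulness}
Let $\mu$ be the monodromy of $\bT_1$. Cut the base along the four loops $r_i$ around the blocks, and let $\cT$ be the dual tree. Call a vertex \emph{white} if its group is conjugate to $\Pi_0$, and \emph{black} if it comes from a block.

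Assign $\gamma$ to the white vertex of $\Pi_0$. To its black neighbor $v_i$, assign the curve $\delta_i$ and the involution $t_ijt_i^{-1}=\tau(k_i)j$. These are invariant under the respective vertex groups. So they extend equivariantly to multicurves $\gamma(x)$ for white $x$, and to curves $\delta_v$ and involutions $j_v$ for black $v$. If $x$ is adjacent to $v$, then $j_v$ interchanges the components of $\gamma(x)$. Moreover $\gamma(x)$ and $\delta_v$ cobound a pair of pants containing exactly one fixed point of $j_v$, and this point $o(v)$ does not depend on $x$.

\begin{lemma}\label{lem:turn}
Let $v\ne v'$ be black neighbors of the white vertex of $\Pi_0$. Then one of the following holds.
\begin{enumerate}
\item $j_v=j_{v'}$, $o(v)=o(v')$, and $\delta_v\ne\delta_{v'}$.
\item $j_v\ne j_{v'}$. In this case, let $\beta$ be a $j_v$-invariant multicurve and $\beta'$ a $j_{v'}$-invariant multicurve, both crossing $\gamma_1$ and $\gamma_2$. Then $d_Z(\beta,\beta')>4B$ for some domain $Z$ whose boundary is $\gamma_1$ or $\gamma_2$.
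\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $v=v_i$ and $v'=\eta v_{i'}$ with $\eta\in\Pi_0$. Write $\mu(\eta)=\tau(l)\mu_0(\eta)$ with $l\in\Z^2$. Then $j_{v'}=\tau(2l\pm k_{i'})j$.

Suppose $j_v=j_{v'}$. The $k_i$ are distinct modulo $2$, so $i=i'$. The class $t_i^{-1}\mu(\eta)t_i$ has the form $\tau(l')\mu_0(\eta)$ and commutes with $j$, which forces $l'=0$. So after applying $t_i^{-1}$, the common involution is $j$ and the two curves are $\delta_i$ and $\mu_0(\eta)\delta_i$. Both enclose $o_i$. They are distinct by \eqref{eq:stab}, since $\eta\notin\pair{r_i}$.

Otherwise $j_{v'}j_v=\tau(k)$ with $k\ne0$. Let $Z_1$ be the domain in \eqref{eq:move}, and put $Z_2=j_{v'}Z_1$. Then
\[
d_{Z_1}(\tau(k)\beta,\beta')=d_{Z_1}(j_{v'}\beta,j_{v'}\beta')=d_{Z_2}(\beta,\beta').
\]
By \eqref{eq:move} and the triangle inequality, $d_{Z_1}(\beta,\beta')+d_{Z_2}(\beta,\beta')>8B$.
\end{proof}

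\begin{lemma}\label{lem:segment}
Let $x_0,v^1,x_1,\dots,v^r,x_r$ be a geodesic in $\cT$ with $r\ge1$, whose black vertices all have the same involution $J$. Then each component of $\gamma(x_0)$ crosses each component of $\gamma(x_r)$.
\end{lemma}

\begin{proof}
Realize $J$ as an isometry, and write bars for the images of geodesics in $\Sigma/J$. By Lemma \ref{lem:turn}, all the points $o(v^s)$ equal one cone point $o$. Let $R$ be $\Sigma/J$ with the other three cone points removed. In the sequence
\[
\bar\gamma(x_0),\ \bar\delta_{v^1},\ \bar\gamma(x_1),\ \dots,\ \bar\gamma(x_r),
\]
consecutive curves cobound an annulus in $R$ containing $o$. So the sequence is a path in the tree of (P2). It does not backtrack at a black vertex, by Lemma \ref{lem:block}, nor at a white vertex, by Lemma \ref{lem:turn}. Its endpoints are therefore at distance $2r\ge2$, and they cross.

The two endpoints are isotopic in $R$, so they form a bigon there. As they are in minimal position in $R\setminus o$, this bigon contains $o$. Its boundary thus has nontrivial monodromy in the double cover $\Sigma\to\Sigma/J$. Lift its two sides starting from a common point. The lifts end at the two different preimages of the other corner, and these preimages lie on different components of $\gamma(x_0)$. So one component of $\gamma(x_r)$ crosses both components of $\gamma(x_0)$. Applying $J$ gives the same for the other component.
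\end{proof}

\begin{proposition}\label{prop:odd}
The factorization $\bT_1$ is faithful.
\end{proposition}

\begin{proof}
Let $x\ne x'$ be white vertices. Divide the geodesic between them at the white vertices where the involution changes, obtaining $x=y_0,\dots,y_m=x'$. By Lemma \ref{lem:segment}, each component of $\gamma(y_s)$ crosses each component of $\gamma(y_{s+1})$. Both multicurves are invariant under the involution of the segment between them.

For $0<s<m$, Lemma \ref{lem:turn} gives a domain $Z_s$, bounded by a component of $\gamma(y_s)$, with
\[
d_{Z_s}(\gamma(y_{s-1}),\gamma(y_{s+1}))>4B.
\]
Let $Z_0$ and $Z_m$ be annuli about components of $\gamma(x)$ and $\gamma(x')$. Consecutive domains overlap. Passing from the two multicurves to single components lowers the distance above by at most $2B$. So Lemma \ref{lem:chain} applies, and $\gamma(x)$ crosses $\gamma(x')$.

The kernel of $\mu$ preserves every $\gamma(x)$. It therefore fixes every white vertex, and hence every edge. So it lies in $\pair{r_1}\cap\pair{r_2}=1$.
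\end{proof}

\section{Low genus}\label{sec:low}

\subsection{Genus two}
Let $\mathbb H$ be the upper half-plane. For each elliptic curve $E$, Xiao \cite{Xiao} constructed a holomorphic genus-two fibration over the modular curve $X(3)\cong\mathbb{CP}^1$ with the following properties; see \cite{Akh,Sza} for its vanishing cycles. There are seven singular fibers, each with one node. Four are irreducible and lie over the cusps, and the other three are reducible. Over $\Gamma(3)\backslash\mathbb H$, the family of Jacobians is isogenous to the product of $E$ with the universal elliptic curve.

We also use Mess's theorem \cite{Mess}: the genus-two Torelli group $\mathcal I_2$ is free, with a basis consisting of one separating twist for each splitting of $H_1(\Sigma;\Z)$ into two orthogonal unimodular summands of rank two. Separating twists that induce the same splitting are conjugate in $\mathcal I_2$ \cite{Joh}. So separating twists that induce distinct splittings are linearly independent in $H_1(\mathcal I_2;\Z)$.

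\begin{proposition}\label{prop:two}
Xiao's fibration is faithful.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\mathbb H$ be the preimage of the three points with reducible fibers. The action on homology determines the map $\Pi\to\Gamma(3)$. So $\ker\mu$ lies in $\pi_1(\mathbb H\setminus\Lambda)$. This group has a free basis with one meridian for each point of $\Lambda$, and $\mu$ sends each meridian to a separating twist.

These twists induce distinct splittings. Indeed, the period map embeds $\mathbb H$ in the Siegel upper half-space as a totally geodesic submanifold. The locus where a given splitting is a splitting of Hodge structures is the fixed set of an isometric involution. If it contained two points of $\Lambda$, it would contain the geodesic between them. But a smooth curve has an indecomposable principally polarized Jacobian, so this locus meets $\mathbb H$ only in the discrete set $\Lambda$.

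It follows that any $k$ of these twists generate a subgroup of $\mathcal I_2$ whose abelianization has rank $k$. This subgroup is free of rank $k$. Since free groups of finite rank are Hopfian, the twists form a basis of it. Hence $\mu$ is injective on $\pi_1(\mathbb H\setminus\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Even $g\ge6$ is covered by Propositions \ref{prop:criterion} and \ref{prop:even}, odd $g\ge3$ by Proposition \ref{prop:odd}, and $g=2$ by Proposition \ref{prop:two}. In genus one, every factorization is Hurwitz equivalent to $(T_aT_b)^{6k}$ with $a$ and $b$ meeting once \cite{Moi}. The monodromy group is then $\mathrm{SL}_2(\Z)$, which is not free.\qed

\end{document}
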